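\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\V{\bigvee}
\newcommand\spp{\varsigma}
\newcommand\dia{\lozenge}
\newcommand\bdia{\blacklozenge}
\newcommand\Conj{\mathcal C}
\newcommand\T{\mathfrak T}
\newcommand\Idl{\operatorname{Idl}}

\begin{document}

\title{Conjugate pairs and the quantale semantics\\ of modal logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcelino and Resende proved that a frame with two conjugate modalities is
isomorphic to the support of the pointed stably supported quantale that it
generates, for each of the systems K, T, K4, S4, and S5. We give a short
constructive proof that treats the five systems at once. It rests on the
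observation that the set of all the conjugate pairs on a frame is itself a
stably supported quantale, whose support is the given frame. We also obtain
their theorem on arbitrary quotients, together with a converse, and the
constructive completeness of the unimodal systems K, T, K4, and S4, which
they left unverified.
\end{abstract}

\section{Introduction}

A binary relation on a set $W$ gives rise to two operators on $\wp(W)$, the
inverse image and the direct image. The calculus of relations can be carried
out entirely in terms of such pairs. Unions are computed pointwise, relations
are composed by composing the operators, the converse exchanges the two
operators, and the domain is the value of the first operator at $W$. These
descriptions never mention an element of $W$, so they still make sense when
$\wp(W)$ is replaced by an arbitrary frame. In this note we use this remark to
simplify the proof of the main theorem of Marcelino and Resende \cite{MR}.

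\paragraph{The coreflection theorem.}
In \cite{MR} the role of a Kripke structure is played by a stably supported
quantale $Q$ with a chosen element $\alpha$. Propositions are interpreted in
the frame $\spp Q$, which carries the conjugate modalities
$\dia x=\spp(\alpha x)$ and $\bdia x=\spp(\alpha^*x)$. Conversely, any frame
$L$ with conjugate modalities generates a pointed quantale of this kind, and
the theorem states that the support of this quantale is exactly $L$. The same
holds when $\alpha$ is required to be reflexive, transitive, a preorder, or an
equivalence, provided that $L$ satisfies the corresponding modal axioms.

The difficulty is to show that no two elements of $L$ become identified. In
\cite{MR} this is done by means of a tensor quantale. The argument uses a
theory of graded quantales and nuclei, inequalities proved by induction on the
length of tensors, an analysis of the closure of the defining relations, and a
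further verification for each system. We replace all of this by a single model
in which the elements of $L$ are visibly distinct, namely the quantale
$\Conj(L)$ of all the conjugate pairs on $L$. Its chosen element is the pair
$(\dia,\bdia)$ itself.

\paragraph{Conjugates and quantales of operators.}
Conjugate operators on Boolean algebras are due to J\'onsson and Tarski
\cite{JT}. Involutive quantales of sup-lattice endomorphisms were studied by
Mulvey and Pelletier \cite{MP}. The closest precedent for $\Conj(L)$ is
Resende's quantale of a symmetric 2-form \cite[\S4]{forms}, which consists of
pairs of endomorphisms and has their exchange as involution. We borrow its
operations: classically, and up to the order of multiplication, $\Conj(L)$ is
an involutive subquantale of the quantale of the form whose orthogonality
relation is $x\wedge y=0$. The action $x\mapsto\spp(ax)$ of a quantale on its
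support comes from \cite{AIM}, and it has a counterpart in Kleene algebra with
domain \cite{DMS}.

Among later developments, Marti, Palmigiano and Resende announced a
correspondence theory for the semantics of \cite{MR}; see \cite{Pal}. Van der
Schaaf \cite{vdS} studies frames with conjugate modalities under the name of
conic frames. He notes that on a powerset such pairs amount to relations, and
he represents them in general by localic relations, obtained as quotients of
$L\otimes L$. What we add is the stable support on $\Conj(L)$ and its use in
proving the coreflection theorem, which we have not seen elsewhere.

\paragraph{Overview.}
The definitions are collected in \S\ref{prel}, and $\Conj(L)$ is constructed
in \S\ref{pairs}. The main theorem is \P\ref{main}, and its proof needs only
\P\ref{key} and the definitions. The rest of \S\ref{lind} contains two
supplements, on arbitrary defining relations and on unimodal completeness. No
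result of \cite{MR} is assumed. We use neither choice nor excluded middle, so
the arguments hold in any topos with a natural numbers object.

\section{Preliminaries}\label{prel}

For sup-lattices and frames we refer to \cite{Johnstone,JoT}. The notions
below are those of \cite{AIM,MR}.

\paragraph{Stably supported quantales.}
A \emph{unital involutive quantale} is a complete lattice with a monoid
structure, whose unit is written $e$, and an involution satisfying $a^{**}=a$
and $(ab)^*=b^*a^*$. The multiplication and the involution are required to
preserve arbitrary joins in each variable.

\begin{definition}
A \emph{stably supported quantale}, or \emph{ssq}, is a unital involutive
quantale $Q$ with a join preserving map $\spp:Q\to Q$ such that
\[
\spp a\le e\,,\qquad \spp a\le aa^*\,,\qquad a\le(\spp a)a\,,\qquad
\spp(ab)=\spp(a\,\spp b)\,.
\]
The last axiom is called \emph{stability}. A \emph{pointed} ssq has in
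addition a chosen element $\alpha$. Homomorphisms preserve all of this
structure.
\end{definition}

If $b\le e$ then $b\le(\spp b)b\le\spp b\le bb^*\le b$, whence
$b=\spp b=b^2=b^*$. For $b,c\le e$ it follows that
$b\wedge c=(b\wedge c)^2\le bc\le b\wedge c$. Thus
$\spp Q=\{b\mid b\le e\}$ is a frame, with the multiplication as meet.

\paragraph{Bimodal frames.}

\begin{definition}
A \emph{conjugate pair} on a frame $L$ is a pair $(f,g)$ of join preserving
maps $L\to L$ such that, for all $x,y\in L$,
\begin{equation}\label{conj}
fx\wedge y\le f(x\wedge gy)\,,\qquad gx\wedge y\le g(x\wedge fy)\,.
\end{equation}
A \emph{bimodal frame} is a frame with a chosen conjugate pair
$(\dia,\bdia)$. A homomorphism of bimodal frames is a frame homomorphism that
commutes with $\dia$ and $\bdia$.
\end{definition}

Consider the following conditions on a pointed ssq (left) and on a bimodal
frame (right):
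\begin{equation}\label{table}
\begin{array}{l@{\qquad\qquad}l}
e\le\alpha & \mathrm{id}\le\dia\ \text{ and }\ \mathrm{id}\le\bdia\\
\alpha\alpha\le\alpha & \dia\dia\le\dia\ \text{ and }\ \bdia\bdia\le\bdia\\
\alpha=\alpha^* & \dia=\bdia\,.
\end{array}
\end{equation}
Either structure is always of \emph{type} K. It is of type T if it satisfies
the first line, K4 if the second, S4 if the first two, and S5 if all three.
From now on $S$ stands for any one of these five types.

If $(Q,\alpha)$ is a pointed ssq of type $S$ then $\spp Q$ is a bimodal frame
of type $S$, with $\dia x=\spp(\alpha x)$ and $\bdia x=\spp(\alpha^*x)$.
Indeed, as in \cite{MR}, from $\spp(\alpha x)\le\alpha x\alpha^*$ we get
\[
\dia x\wedge y=\spp(\spp(\alpha x)y)\le\spp(\alpha x\alpha^*y)
=\spp(\alpha x\,\spp(\alpha^*y))=\dia(x\wedge\bdia y)\,,
\]
and similarly with $\alpha$ and $\alpha^*$ exchanged. Each condition on the
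left of (\ref{table}) passes from $\alpha$ to $\alpha^*$ and implies the one
on its right; for the second line, note that
$\dia\dia x=\spp(\alpha\alpha x)$ by stability.

\paragraph{Generators and relations.}

\begin{definition}\label{univ}
Let $L$ be a bimodal frame of type $S$. We denote by $\T_S(L)$ the pointed ssq
of type $S$ with a universal homomorphism of bimodal frames
$\eta:L\to\spp\T_S(L)$. That is, for each pointed ssq $Q$ of type $S$ and each
homomorphism of bimodal frames $h:L\to\spp Q$ there is a unique homomorphism
$\vartheta:\T_S(L)\to Q$ with $\vartheta\eta=h$.
\end{definition}

Its existence is a matter of general algebra. Let $X$ be the set of terms
built from $e$, $\alpha$ and the elements of $L$ by multiplication, involution
and $\spp$, and extend these operations elementwise to $\wp(X)$. Divide
$\wp(X)$ by the least congruence, for these operations and arbitrary unions,
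that imposes the axioms of a pointed ssq of type $S$ and the equations saying
that $x\mapsto\{x\}$ is a homomorphism of bimodal frames into the support.
Given $h$, the map $\vartheta$ sends a set of terms to the join of their
values in $Q$.

Besides the universal property, we shall use only the fact that $\T_S(L)$ is
generated by $\eta(L)$ and $\alpha$ under joins, multiplication, involution
and $\spp$.

\section{The quantale of conjugate pairs}\label{pairs}

Let $L$ be a frame, and let $\Conj(L)$ be the set of all the conjugate pairs
on $L$. Each $u\in L$ determines a conjugate pair
\[
\widehat u=(u\wedge-\,,\ u\wedge-)\,,
\]
from which $u$ is recovered by evaluating at the top element $1$.

\begin{lemma}\label{key}
With pointwise joins and the operations
\[
(f,g)(f',g')=(ff',g'g)\,,\quad e=(\mathrm{id},\mathrm{id})\,,\quad
(f,g)^*=(g,f)\,,\quad \spp(f,g)=\widehat{f1}\,,
\]
the set $\Conj(L)$ is an ssq. The map $u\mapsto\widehat u$ is an isomorphism
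of frames $L\to\spp\Conj(L)$, and
\begin{equation}\label{action}
\spp\bigl((f,g)\,\widehat u\bigr)=\widehat{fu}\,.
\end{equation}
\end{lemma}

\begin{proof}
We first check that products and joins of conjugate pairs are conjugate. By
symmetry it suffices to consider the first inequality of (\ref{conj}). For a
product we have
\[
ff'x\wedge y\le f(f'x\wedge gy)\le ff'(x\wedge g'gy)\,,
\]
and for a join $(f,g)=\V_i(f_i,g_i)$ we have
\[
fx\wedge y=\V_i(f_ix\wedge y)\le\V_if_i(x\wedge g_iy)\le f(x\wedge gy)\,.
\]
Composition of join preserving maps is associative and distributes over
pointwise joins, so $\Conj(L)$ is a unital involutive quantale.

The map $u\mapsto\widehat u$ is an order embedding that preserves joins, and
$\spp\widehat u=\widehat u$. Hence $\spp$ preserves joins, and
$u\mapsto\widehat u$ is an order isomorphism onto the image of $\spp$.
Equation (\ref{action}) holds because $f(u\wedge1)=fu$. It remains to check
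the four axioms, for $a=(f,g)$ and $b=(f',g')$.
\begin{itemize}
\item We have $\spp a\le e$ because $f1\wedge x\le x$.
\item We have $\spp a\le aa^*=(fg,fg)$ because $f1\wedge y\le fgy$, which is
the first inequality of (\ref{conj}) with $x=1$.
\item The axiom $a\le(\spp a)a$ says that $fx\le f1\wedge fx$ and
$gx\le g(f1\wedge x)$. The former holds by monotonicity, and the latter is the
second inequality of (\ref{conj}) with $y=1$.
\item By (\ref{action}), $\spp(a\,\spp b)=\widehat{ff'1}=\spp(ab)$.\qedhere
\end{itemize}
\end{proof}

\section{Coreflections and completeness}\label{lind}

\paragraph{K, T, K4, S4, S5.}
We can now prove the main theorem of \cite{MR}, which appears there as
Theorem 5.11 and Corollaries 5.15--5.18.

\begin{theorem}\label{main}
For every bimodal frame $L$ of type $S$ the unit $\eta:L\to\spp\T_S(L)$ is an
isomorphism of bimodal frames. In other words, the adjunction
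$\T_S\dashv\spp$ is a coreflection.
\end{theorem}

\begin{proof}
Give $\Conj(L)$ the point $(\dia,\bdia)$. For this point the left column of
(\ref{table}) is literally the right column, so $\Conj(L)$ is of type $S$. By
(\ref{action}), applied to $(\dia,\bdia)$ and to $(\bdia,\dia)$, the map
$u\mapsto\widehat u$ is a homomorphism of bimodal frames. So there is a
homomorphism $\vartheta:\T_S(L)\to\Conj(L)$ with
$\vartheta(\eta u)=\widehat u$, and therefore $\eta$ is injective.

For surjectivity let $M=\eta(L)$, a subframe of $\spp\T_S(L)$, and put
\[
P=\{a\in\T_S(L)\mid \spp(am)\in M\text{ and }\spp(a^*m)\in M
\text{ for all }m\in M\}\,.
\]
This set contains $M$, and it contains $\alpha$ because $\eta$ commutes with
$\dia$ and $\bdia$. It is closed under joins and involution, and also under
multiplication, since $\spp(abm)=\spp(a\,\spp(bm))$. Finally, if $a\in P$ then
$\spp a=\spp(ae)\in M\subset P$. Hence $P$ is the whole of $\T_S(L)$, and the
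last formula shows that every support lies in $M$.
\end{proof}

\paragraph{Arbitrary defining relations.}
Theorem 5.14 of \cite{MR} allows other relations in place of those in
(\ref{table}). It is stated in terms of the tensor quantale, whose definition
we recall in order to show that the same argument applies.

For a bimodal frame $L$, let $\T(L)$ be the sup-lattice
$\bigoplus_wL^{\otimes(|w|+1)}$, where $w=w_1\cdots w_n$ ranges over the words
in $\alpha$ and $\alpha^*$. The summand of the empty word is $L$. We write a
pure tensor in the summand of $w$ as a string $x_0w_1x_1\cdots w_nx_n$.
Strings are multiplied by concatenating them and taking the meet of the two
adjacent elements of $L$. The involution reverses a string and exchanges
$\alpha$ with $\alpha^*$. The point is $1\alpha1$, and $\spp:\T(L)\to L$ is
the join preserving map given, for $x\in L$ and a string $s$, by
\begin{equation}\label{pre}
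\spp x=x\,,\qquad \spp(x\alpha s)=x\wedge\dia(\spp s)\,,\qquad
\spp(x\alpha^*s)=x\wedge\bdia(\spp s)\,.
\end{equation}
Quotients of $\T(L)$ are taken with respect to joins, multiplication,
involution and $\spp$.

Let $Q$ be a pointed ssq and $h:L\to\spp Q$ a homomorphism of bimodal frames.
Read each string as a product in $Q$, with $hx_i$ in place of $x_i$. This
product preserves joins in each $x_i$, so we obtain a homomorphism of unital
involutive quantales $\overline h:\T(L)\to Q$. It preserves $\spp$, since the
equations (\ref{pre}) hold in $Q$ by stability. In particular,
$u\mapsto\widehat u$ extends to $\vartheta:\T(L)\to\Conj(L)$. We have
$\spp(\vartheta(a)\widehat x)=\vartheta(\spp(ax))=\widehat{\spp(ax)}$, and
likewise for $a^*$, so (\ref{action}) gives
\begin{equation}\label{theta}
\vartheta(a)=\bigl(\spp(a\,-),\ \spp(a^*-)\bigr)\,.
\end{equation}

\begin{theorem}\label{general}
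Let $Q$ be the quotient of $\T(L)$ by a set of inequalities $y\le z$. The
canonical map $L\to\spp Q$ is an isomorphism if and only if each of these
inequalities satisfies
\begin{equation}\label{test}
\spp(yx)\le\spp(zx)\quad\text{and}\quad\spp(y^*x)\le\spp(z^*x)
\qquad\text{for all }x\in L\,.
\end{equation}
\end{theorem}

\begin{proof}
The map preserves joins, and it is surjective because $\spp\T(L)=L$. By
(\ref{theta}), condition (\ref{test}) says that
$\vartheta(y)\le\vartheta(z)$. If it holds then $\vartheta$ factors through
$Q$, and so $L\to\spp Q$ is injective. Conversely, the inequalities
(\ref{test}) always hold in $Q$, so they hold in $L$ if $L\to\spp Q$ is an
isomorphism.
\end{proof}

The relations $a=(\spp a)a$ and $\spp a\le aa^*$ satisfy (\ref{test}) simply
because $\Conj(L)$ is an ssq. So they may always be included, and in
particular $L$ embeds in the quotient $\T_\spp(L)$ by the first of them.
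Theorem 5.14 of \cite{MR} concerns inequalities $y\le z$ on $\T_\spp(L)$ such
that $\spp(ayb)\le\spp(azb)$ and $\spp(ay^*b)\le\spp(az^*b)$ for all $a$ and
$b$. Taking $a=e$ and $b\in L$ shows that all their preimages in $\T(L)$
satisfy (\ref{test}), so that theorem follows from \P\ref{general}.

We also see that $\spp$ is stable on $\T(L)$, since $\spp(ab)$ and
$\spp(a\,\spp b)$ are elements of $L$ with the same image under $\vartheta$.
Hence the quotient of $\T(L)$ by the two relations above and the conditions of
type $S$ is a pointed ssq, and the maps $\overline h$ give it the universal
property of \P\ref{univ}. This quotient is the quantale called $\T_S(L)$ in
\cite{MR}, so the two notations agree.

\paragraph{The Lindenbaum quantales.}
Let $B_S$ be the Lindenbaum algebra of the classical unimodal system $S$. It
is a Boolean algebra with an operator $\dia$ that preserves finite joins.
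Writing $\square=\neg\dia\neg$, we have
\begin{equation}\label{K}
\dia x\wedge\square y\le\dia(x\wedge y)\,.
\end{equation}
Following \cite{MR}, we axiomatize S5 by adding
$\dia x\wedge y\le\dia(x\wedge\dia y)$ to S4. This is equivalent to adding the
usual $y\le\square\dia y$: put $x=\neg\dia y$ in one direction, and use
(\ref{K}) in the other.

\emph{Bimodal lattices} and their types are defined like bimodal frames, with
bounded distributive lattices and finite joins. At the end of \cite{MR} it is
left unverified, for $S$ other than S5, whether $B_S$ can be shown
constructively to embed in the bimodal lattice of type $S$ that it generates.
It suffices to embed it in some bimodal lattice of that type. We use filters,
which stand for the closed sets of the dual relational structure of \cite{JT}.

\begin{lemma}\label{filters}
There is a $\dia$-preserving embedding of bounded lattices of $B_S$ into a
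bimodal lattice $D$ of type $S$.
\end{lemma}

\begin{proof}
For S5 take $D=B_S$ and $\bdia=\dia$. Otherwise let $D$ be the distributive
lattice of all the filters of $B_S$, ordered by reverse inclusion. Its finite
joins are intersections, and $F\wedge G$ is the upper closure of
$\{x\wedge y\mid x\in F,\ y\in G\}$. Define
\[
\dia F={\uparrow}\{\dia x\mid x\in F\}\,,\qquad
\bdia F=\{x\mid\square x\in F\}\,.
\]
These are filters, and both operations preserve finite intersections; for
$\dia$ this follows from $\dia0=0$ and $\dia x\vee\dia y=\dia(x\vee y)$. The
embedding is $x\mapsto{\uparrow}x$.

Let $z\in\dia(F\wedge\bdia G)$. Then $z\ge\dia(x\wedge y)$ for some $x\in F$
and some $y$ with $\square y\in G$, so $z\in\dia F\wedge G$ by (\ref{K}). Next
let $z\in\bdia(F\wedge\dia G)$. Then $\square z\ge x\wedge\dia y$ for some
$x\in F$ and $y\in G$, whence
\[
x\le\square\neg y\vee\square z\le\square(\neg y\vee z)\,.
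\]
Thus $\neg y\vee z\in\bdia F$, and $z\ge(\neg y\vee z)\wedge y$ gives
$z\in\bdia F\wedge G$. This proves (\ref{conj}).

Finally, the laws $x\le\dia x$ and $\square x\le x$ of T give
$\dia F\subset F$ and $\bdia F\subset F$. The laws $\dia\dia x\le\dia x$ and
$\square x\le\square\square x$ of K4 give $\dia F\subset\dia\dia F$ and
$\bdia F\subset\bdia\bdia F$. So $D$ is of type $S$.
\end{proof}

The \emph{Lindenbaum quantale} $\mathfrak Q_S$ is the pointed ssq of type $S$
with a universal $\dia$-preserving homomorphism of bounded lattices
$B_S\to\spp\mathfrak Q_S$.

\begin{corollary}
For each of the five systems the map $B_S\to\mathfrak Q_S$ is injective.
Hence a formula whose value is $e$ in every model based on a pointed ssq of
type $S$ is a theorem of $S$.
\end{corollary}

\begin{proof}
Let $L=\Idl(D)$ be the frame of ideals of the lattice $D$ of \P\ref{filters}.
Extend $\dia$ to the join preserving map
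$\dia I={\downarrow}\{\dia x\mid x\in I\}$, and likewise $\bdia$. The
conditions (\ref{table}) are inherited from $D$, and so is conjugacy: if
$z\in J$ and $z\le\dia x$ with $x\in I$, then $z\le\dia(x\wedge\bdia z)$ and
$x\wedge\bdia z\in I\cap\bdia J$; the other inequality is symmetric. Thus
$\Conj(L)$, with the point $(\dia,\bdia)$, is of type $S$. The injective map
\[
B_S\to D\to L\cong\spp\Conj(L)
\]
therefore factors through $B_S\to\mathfrak Q_S$.
\end{proof}

For S5 this is the completeness theorem \cite[Theorem 5.21]{MR}.

\end{document}
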